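\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}

\title[A short proof of the Hang--Vu theorem]{A short proof of the Hang--Vu theorem\\ on powers of chordal cover ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hang and Vu disproved the Herzog--Hibi--Ohsugi conjecture by attaching to a
graph $F$ a chordal graph whose cover ideal has powers that detect
non-Cohen--Macaulay pure skeleta of the independence complex of $F$. We prove
their theorem in half a page, by one degree count and one factorization. The
proof does not need the central clique of their construction. As a result, the
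conjecture fails already for an outerplanar chordal graph.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$. We regard the vertices of a finite simple graph $H$ as
variables over $\kk$, and we identify a set of vertices with its product. The
\emph{cover ideal} $J(H)$ is generated by the vertex covers of $H$. For a
homogeneous ideal $I$, let $I_{\langle d\rangle}$ be the ideal generated by the
forms of degree $d$ in $I$. Following Herzog and Hibi \cite{HH}, $I$ is
\emph{componentwise linear} if every nonzero $I_{\langle d\rangle}$ has a linear
resolution.

\subsection*{Known results}
Francisco and Van Tuyl \cite{FV} proved that $J(H)$ is componentwise linear when
$H$ is chordal. Herzog, Hibi and Ohsugi \cite{HHO} conjectured that the same
holds for all powers of $J(H)$, and proved this for Cohen--Macaulay chordal
graphs. Kumar and Kumar \cite{KK} proved it for trees; see \cite{HaVT} for other
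cases. Hang and Vu \cite{HV} recently disproved the conjecture. Their main
theorem \cite[Theorem~1.1]{HV} is the case $G=K_n$ of Theorem~\ref{main} below,
and theirs is the only earlier proof of it that we know.

\subsection*{The theorem}
As in \cite{HV}, let $F$ be a graph on $[n]=\{1,\dots,n\}$ with edge set $E$ and
no isolated vertices, and let $s\ge1$ be such that $F$ has an independent set of
size $s$. Let $\Delta_s(F)$ be the simplicial complex whose facets are the
independent sets of $F$ of size $s$.

Let $G$ be any graph on $[n]$ that contains $F$. To form the graph $H(F,G)$,
start from a copy of $G$ on vertices $x_1,\dots,x_n$. For each
$e=\{i,j\}\in E$, add two vertices $y_e,z_e$ and the three edges
\[
x_iy_e,\qquad x_jy_e,\qquad y_ez_e .
\]
Each new vertex (first $y_e$, then $z_e$) is attached to a nonempty clique. So
$H(F,G)$ is connected and chordal whenever $G$ is. The graph $H(F)$ of Hang and
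Vu is $H(F,K_n)$.

\begin{theorem}\label{main}
Let $J=J(H(F,G))$. If $\Delta_s(F)$ is not Cohen--Macaulay over $\kk$, then for
every $r\ge s$ the ideal $J^r$ is not componentwise linear.
\end{theorem}

\subsection*{What is new}
The proof in \cite{HV} works in the least-degree component of $J^r$ and has four
stages. It classifies the minimal vertex covers of $H(F)$. It parametrizes all
generators of that component by a system of integer inequalities. It computes
upper Koszul complexes in a family of multidegrees, indexed by a face and an
auxiliary vector. Finally, it applies Reisner's criterion to the resulting
links.

Our proof needs none of these stages. We keep the construction of Hang and Vu
and one of their monomials, the one called $M_r$ in their introduction. The new
point is to fix this monomial and let the \emph{component} of $J^r$ vary: the
divisors of $M_r$ of degree $\deg M_r-s$ in $J^r$ encode $\Delta_s(F)$, for
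every $s\le r$. These divisors can be found directly from the definition of a
vertex cover, without knowing the minimal generators of $J$ or of $J^r$.

The extension from $K_n$ to arbitrary $G$ is also new and costs nothing. It
gives a counterexample with the smallest possible clique number
(Corollary~\ref{outer}).

\section{The proof}\label{sec:proof}

For $A\subseteq[n]$ put $x_A=\prod_{i\in A}x_i$, and let
\[
X=\prod_{i=1}^n x_i,\qquad Y=\prod_{e\in E}y_e,\qquad Z=\prod_{e\in E}z_e .
\]
We use two standard facts.

\smallskip
\noindent\textbf{Restriction lemma} \cite[Lemma~4.4]{HHZ}.
\emph{If a monomial ideal has a linear resolution, then so does the ideal
generated by those of its minimal monomial generators that divide a given
monomial.}

\smallskip
\noindent\textbf{Eagon--Reiner theorem} \cite[Theorem~3]{ER}.
\emph{A simplicial complex $\Delta\subseteq2^{[n]}$ is Cohen--Macaulay over
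$\kk$ if and only if the ideal $(X/x_A : A\text{ a facet of }\Delta)$ has a
linear resolution.}

\smallskip
Having a linear resolution is unaffected by adjoining variables or by
multiplying the ideal by a monomial.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r\ge s$, and put $M=X^rYZ^{r-1}$ and $d=\deg M-s$. We claim that
\begin{equation}\label{claim}
\{\text{monomials of degree $d$ in $J^r$ dividing $M$}\}
=\{M/x_A : A\text{ a facet of }\Delta_s(F)\}.
\end{equation}

($\subseteq$) Suppose that $M/w\in J^r$, where $w$ is a monomial of degree $s$
dividing $M$. Let $e=\{i,j\}\in E$. Every vertex cover contains at least one
vertex of the edge $\{y_e,z_e\}$ and at least two vertices of the triangle
$\{x_i,x_j,y_e\}$. So $M/w$ has degree at least $r$ in the first set of
variables and at least $2r$ in the second. The corresponding degrees of $M$ are
$r$ and $2r+1$. Hence $w$ involves neither $y_e$ nor $z_e$, and has total degree
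at most $1$ in $x_i,x_j$. Since every vertex of $F$ lies on an edge, $w=x_A$ for
an independent set $A$ of $F$ of size $s$.

($\supseteq$) Let $A$ be an independent set of $F$ of size $s$. No edge of $F$
has both ends in $A$, so we can write $E$ as a disjoint union of sets $E_a$
$(a\in A)$ such that $E_a$ contains all edges of $F$ at $a$. Then
\begin{equation}\label{factor}
\frac{M}{x_A}=(XZ)^{r-s}\prod_{a\in A}
\Biggl(\frac{X}{x_a}\prod_{e\in E_a}y_e\prod_{e\in E\setminus E_a}z_e\Biggr).
\end{equation}
The monomial $XZ$ is a vertex cover. So is the factor indexed by $a$: it
contains every $x_i$ other than $x_a$, every neighbour of $x_a$, and one end of
each edge $y_ez_e$. Thus $M/x_A\in J^r$, which proves \eqref{claim}.

Now suppose that $(J^r)_{\langle d\rangle}$ has a linear resolution. By
\eqref{claim} and the restriction lemma, so does
\[
\frac MX\cdot\bigl(X/x_A : A\text{ a facet of }\Delta_s(F)\bigr).
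\]
By the Eagon--Reiner theorem, $\Delta_s(F)$ is Cohen--Macaulay over $\kk$,
contrary to the hypothesis.
\end{proof}

\section{Consequences}

Nothing in this section is needed for Theorem~\ref{main}.

\begin{corollary}\label{outer}
There is a connected outerplanar chordal graph $H$, with $12$ vertices and
clique number $3$, such that $J(H)^r$ fails to be componentwise linear for every
$r\ge2$ and over every field.
\end{corollary}

\begin{proof}
Let $F$ be the $4$-cycle with edges $12,23,34,41$, and let $G$ be $F$ together
with the chord $13$. Then $H=H(F,G)$ consists of the octagon
$x_1y_{12}x_2y_{23}x_3y_{34}x_4y_{41}$, triangulated by five noncrossing chords,
and four pendant edges. So $H$ is connected, outerplanar and chordal, and has
clique number $3$. The complex $\Delta_2(F)$ consists of the two disjoint edges
$13$ and $24$, so it is not Cohen--Macaulay over any field. Apply
Theorem~\ref{main}.
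\end{proof}

Taking $G=K_4$ instead gives the counterexample of \cite{HV}. Clique number $3$
is the least possible, because a connected chordal graph without triangles is a
tree, and the conjecture holds for trees \cite{KK}. The graph of
Corollary~\ref{outer} has a unique vertex cover of minimum size, namely
$x_1x_3Y$. The least-degree component of each power of its cover ideal is
therefore principal, and an argument confined to that component cannot detect
this example.

\medskip
On the way to their theorem, Hang and Vu compute certain Betti numbers of the
least-degree component. The argument of Section~\ref{sec:proof} gives these too.
Consider the vertex covers
\[
u_0=XZ,\qquad
u_a=\frac{X}{x_a}\prod_{e\ni a}y_e\prod_{e\not\ni a}z_e\quad(a\in[n]).
\]

\begin{proposition}\label{betti}
Let $J=J(H(F,G))$ and $r\ge s$. Let $u$ be a product of $r-s$ of the monomials
$u_0,\dots,u_n$, with repetitions allowed. Put $M=uX^sYZ^{s-1}$, $d=\deg M-s$
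and $L=(J^r)_{\langle d\rangle}$. Then for every face $B$ of
$\Delta=\Delta_s(F)$ and every $p\ge0$,
\[
\beta_{p,\,M/x_B}(L)=\dim_\kk\widetilde H_{p-1}(\lk_\Delta B;\kk).
\]
\end{proposition}

\begin{proof}
For $e=\{i,j\}\in E$, each of $u_0,\dots,u_n$ has degree exactly $1$ in
$\{y_e,z_e\}$ and exactly $2$ in $\{x_i,x_j,y_e\}$. So $M$ again has degrees $r$
and $2r+1$ in these sets. Also, \eqref{factor} holds with $u$ in place of
$(XZ)^{r-s}$. Hence \eqref{claim} holds for this $M$, with the same proof. It
follows that a divisor $M/w$ of $M$ lies in $L$ if and only if $w=x_C$ for some
$C\in\Delta$.

By \cite[Theorem~2.2]{BCP}, for any monomial $N$ we have
$\beta_{p,N}(L)=\dim_\kk\widetilde H_{p-1}(K^N;\kk)$, where the faces of the
upper Koszul complex $K^N$ are the squarefree divisors $v$ of $N$ with
$N/v\in L$. For $N=M/x_B$, the first paragraph shows that $K^N=\lk_\Delta B$.
\end{proof}

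Suppose that $G=K_n$ and that $u_0$ is not used. Then $d=r(n-1+|E|)$. This is
the least degree in $J^r$, because every vertex cover contains at least $n-1$ of
the $x_i$ and meets each edge $y_ez_e$. In this case Proposition~\ref{betti} is
the transfer formula of \cite[Theorem~3.5]{HV}. If moreover $F=K_{t,t}$ and
$2\le s\le\min\{r,t\}$, then $\Delta$ has two connected components. So
$\beta_{1,M}(L)=1$ and $\reg L\ge d+s-1$, which recovers
\cite[Theorem~4.2]{HV}.

Finally, Proposition~\ref{betti} shows that the brevity of our proof does not
depend on the two facts quoted in Section~\ref{sec:proof}, since its proof uses
neither. If $L$ has a linear resolution, the proposition forces each
$\lk_\Delta B$ to have reduced homology only in degree
$s-|B|-1=\dim\lk_\Delta B$. This is Reisner's criterion \cite{R} for $\Delta$ to
be Cohen--Macaulay. Thus Theorem~\ref{main} also follows from \eqref{claim} in a
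few lines using only the two general tools quoted in \cite{HV}.

\begin{thebibliography}{99}

\bibitem{BCP}
D.~Bayer, H.~Charalambous and S.~Popescu,
\emph{Extremal Betti numbers and applications to monomial ideals},
J. Algebra \textbf{221} (1999), 497--512.

\bibitem{ER}
J.~A.~Eagon and V.~Reiner,
\emph{Resolutions of Stanley--Reisner rings and Alexander duality},
J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

\bibitem{FV}
C.~A.~Francisco and A.~Van Tuyl,
\emph{Sequentially Cohen--Macaulay edge ideals},
Proc. Amer. Math. Soc. \textbf{135} (2007), 2327--2337.

\bibitem{HaVT}
H.~T.~H\`a and A.~Van Tuyl,
\emph{Powers of componentwise linear ideals: the Herzog--Hibi--Ohsugi conjecture
and related problems},
Res. Math. Sci. \textbf{9} (2022); arXiv:2112.03050.

\bibitem{HV}
N.~T.~Hang and T.~Vu,
\emph{Nonlinear syzygies in ordinary powers of chordal cover ideals},
arXiv preprint, November 2026.

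\bibitem{HH}
J.~Herzog and T.~Hibi,
\emph{Componentwise linear ideals},
Nagoya Math. J. \textbf{153} (1999), 141--153.

\bibitem{HHO}
J.~Herzog, T.~Hibi and H.~Ohsugi,
\emph{Powers of componentwise linear ideals},
in: Combinatorial Aspects of Commutative Algebra and Algebraic Geometry,
Abel Symp. \textbf{6}, Springer, 2011, 49--60.

\bibitem{HHZ}
J.~Herzog, T.~Hibi and X.~Zheng,
\emph{Dirac's theorem on chordal graphs and Alexander duality},
European J. Combin. \textbf{25} (2004), 949--960.

\bibitem{KK}
A.~Kumar and R.~Kumar,
\emph{Herzog, Hibi and Ohsugi conjecture for trees},
arXiv:2005.08576.

\bibitem{R}
G.~A.~Reisner,
\emph{Cohen--Macaulay quotients of polynomial rings},
Adv. Math. \textbf{21} (1976), 30--49.

\end{thebibliography}

\end{document}
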